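\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\proof}{{\noindent\bf Proof. }}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\def\2{\mathbb Z_2}
\def\qed{\hfill$\Box$\medskip}

\title{Local $3$-colorings of quadrangulations:\\ the exact obstruction and the optimal edge-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mohar, Simonyi and Tardos proved that odd quadrangulations of surfaces of genus at most four have local chromatic number at least four, and gave counterexamples in every higher genus. We strengthen both halves of this theorem.

We show that a quadrangulation of any surface of Euler genus at most five, odd or even, is locally $3$-colorable only if it is $3$-colorable. The sole exception occurs in genus five, when the odd cycles are exactly the one-sided ones. This answers their open question in the negative. For all the remaining types, \emph{every} odd quadrangulation of genus $g$ and edge-width at least $C\log g$ has a local $3$-coloring with six colors. We determine when five colors suffice, and show that the order $\log g$ is best possible.

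The same method $3$-colors every even quadrangulation of edge-width at least $C\log g$. This is also optimal, and improves the bound $O(g\log g)$ known for orientable surfaces.
\end{abstract}

\section{Introduction}

Let us first fix the terminology. Surfaces are closed and connected. The \emph{Euler genus} of a surface $S$ is $g=\dim H_1(S;\2)$, and $N_g$ is the non-orientable surface of genus $g$. A \emph{quadrangulation} is a loopless graph, possibly with parallel edges, embedded so that each face is a disk bounded by a walk of length four. The \emph{edge-width} of an embedded graph is the length of its shortest non-contractible cycle. A \emph{local $k$-coloring} is a proper coloring, with any number of colors, in which each neighborhood $N(v)$ receives fewer than $k$ colors. The least $k$ for which a graph $G$ has one is its \emph{local chromatic number} $\psi(G)$, see \cite{EFHKRS}. It is at most the chromatic number $\chi(G)$, and $\psi(G)\le2$ only for bipartite graphs.

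In a quadrangulation of $S$, the parity of the length of closed walks defines a class $\phi\in H^1(S;\2)$. All cohomology will have coefficients in $\2$. We write $\alpha\cdot\beta\in\2$ for the cup product form on $H^1(S)$. This form is non-degenerate, and the orientation class $w_1$, which takes the value $1$ on the one-sided curves, is characterized by $w_1\cdot\alpha=\alpha\cdot\alpha$ for all $\alpha$. The quadrangulation is \emph{odd} if $\phi\cdot\phi=1$ and \emph{even} otherwise. This agrees with the definition in \cite{MST}: once the faces are oriented, the edges along which the orientations disagree form a cycle dual to $w_1$, so their number has parity $w_1\cdot\phi$. In the notation of \cite{MST}, an odd quadrangulation has \emph{type $\Phi^3$} if $\phi=w_1$, and \emph{type $\Phi^1$} otherwise.

Extending a theorem of Youngs \cite{Y}, Archdeacon et al.\ \cite{AHNNO} and Mohar and Seymour \cite{MS} showed that $\chi(G)\ge4$ for every odd quadrangulation $G$. Mohar, Simonyi and Tardos found that for $\psi$ the genus matters.

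\begin{thm}[\cite{MST}]\label{old}
Every odd quadrangulation of $N_g$ with $g\le4$ has $\psi\ge4$. For each $g\ge5$, some odd quadrangulation of $N_g$ has a local $3$-coloring with six colors. Such an example with five colors exists if and only if $g\ge7$.
\end{thm}

Their example on $N_5$ has type $\Phi^3$, and they asked whether there is one of type $\Phi^1$. Theorem~\ref{old} leaves two further matters open. Its first statement does not cover even quadrangulations with $\chi\ge4$. Its second statement concerns specially built examples, and does not tell us what happens for a given quadrangulation of large edge-width.

For $k\in\{5,7\}$, call the pair $(S,\phi)$, or a quadrangulation with this surface and class, \emph{$k$-admissible} if $\phi\cdot\phi=1$ and
$$g>k,\qquad\hbox{or}\qquad g=k\ \hbox{ and }\ \phi=w_1 .$$
Throughout, $C$ is a sufficiently large absolute constant. Our main result is the following.

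\begin{thm}\label{main}
\begin{description}
\item[(i)] Let $G$ be any quadrangulation of a surface of Euler genus $g\le5$. If $\psi(G)=3<\chi(G)$, then $g=5$ and $G$ is odd of type $\Phi^3$. In particular, an odd quadrangulation that is not $5$-admissible has $\psi\ge4$.
\item[(ii)] Every $5$-admissible quadrangulation of $N_g$ of edge-width at least $C\log g$ has a local $3$-coloring with at most six colors.
\end{description}
\end{thm}

Thus the question of \cite{MST} has a negative answer. Part (i) is also new for orientable surfaces. It shows, for instance, that the $4$-chromatic quadrangulation of the torus on $13$ vertices found in \cite{AHNNO} has $\psi=4$.

A local $3$-coloring of an odd quadrangulation needs at least five colors (see \cite{MST} or Lemma~\ref{planar}), so the next theorem settles the number of colors.

\begin{thm}\label{five}
\begin{description}
\item[(i)] An odd quadrangulation that has a local $3$-coloring with five colors is $7$-admissible.
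\item[(ii)] Every $7$-admissible quadrangulation of $N_g$ of edge-width at least $C\log g$ has such a coloring.
\end{description}
\end{thm}

Even quadrangulations of sufficiently large edge-width are $3$-colorable. This is due to Hutchinson \cite{Hut} for orientable surfaces, and to \cite{MS,NNO} for the others. The best quantitative result we know of is that of Bang, Dvo\v r\'ak, Heath and Lidick\'y \cite{BDHL}, who showed that edge-width of order $g\log g$ suffices in the orientable case. Our construction improves this as well.

\begin{thm}\label{even}
Every even quadrangulation of a surface of Euler genus $g\ge2$ with edge-width at least $C\log g$ is $3$-colorable.
\end{thm}

Theorems~\ref{main}(ii), \ref{five}(ii) and \ref{even} will be proved for all cellular embeddings whose faces have even length; $\phi$ is defined for these too. In all three the bound on the edge-width has the right order.

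\begin{thm}\label{lower}
There is a constant $\delta>0$ such that every surface of sufficiently large Euler genus $g$ has a quadrangulation with $\psi\ge4$ and edge-width at least $\delta\log g$. On a non-orientable surface it can be chosen even or odd at will.
\end{thm}

Fisk and Mohar \cite{FM} proved that triangle-free graphs of edge-width at least $C\log g$ are $4$-colorable. Together with the theorems above, this gives a complete description.

\begin{cor}
Let $G$ be a quadrangulation of a surface of Euler genus $g\ge2$ with edge-width at least $C\log g$. Then $\psi(G)=2$ if $G$ is bipartite, $\psi(G)=4$ if $G$ is odd and not $5$-admissible, and $\psi(G)=3$ in all other cases.
\end{cor}

In Section~\ref{sec:color} we attach a graph to each local $3$-coloring, and use Schnyder's theorem to obtain a $3$-coloring when this graph is planar. In Section~\ref{sec:conf} we prove Theorems~\ref{main}(i) and \ref{five}(i). The thresholds $5$ and $7$ turn out to come from the two Kuratowski graphs. Section~\ref{sec:trees} has two lemmas on embedded graphs that are responsible for the logarithmic bound. They are used in Section~\ref{sec:const} to construct the colorings. Theorem~\ref{lower} is proved in Section~\ref{sec:lower}, and Section~\ref{sec:last} describes what remains open.

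\section{Color graphs}\label{sec:color}

Let $c$ be a local $3$-coloring of a graph $G$ without isolated vertices, and put $A_v=c(N(v))$. The \emph{color graph} $\Gamma_c$ is the simple graph whose vertices are the colors used, and whose edges are the two-element sets $A_v$. By a \emph{cell} of a graph we mean a vertex or a closed edge. So $A_v$ is a cell of $\Gamma_c$ that does not contain $c(v)$.

\begin{thm}[Schnyder \cite{Sch}]\label{schnyder}
The vertex set of a simple planar graph has three linear orders with the following property. If a vertex $i$ does not belong to a cell $A$, then in at least one of the orders $i$ is larger than every vertex of $A$.
\end{thm}

\begin{lem}\label{planar}
If $\Gamma_c$ is planar, then $\chi(G)\le3$.
\end{lem}

\proof
Give $v$ the index of an order in which $c(v)$ is larger than every element of $A_v$. If two adjacent vertices $u,v$ received the same index, then in that order we would have both $c(u)>c(v)$ and $c(v)>c(u)$.
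\qed

The \emph{trace} of an even walk $v_0v_1\dots v_{2t}$ in $G$ is the sequence $c(v_0),c(v_2),\dots,c(v_{2t})$ with consecutive repetitions suppressed. It is a walk in $\Gamma_c$. In particular, $\Gamma_c$ is connected if $G$ is connected and not bipartite. We call $c$ \emph{refined} if, for each vertex $v$, every closed walk of $\Gamma_c$ at $c(v)$ is the trace of an even closed walk at $v$.

\begin{lem}\label{refine}
If $G$ has a local $3$-coloring, then it has a refined one.
\end{lem}

\proof
Consider the equivalence relation generated by the pairs of vertices that have the same color and a common neighbor, and use its classes as new colors. The new coloring is proper, and each neighborhood has as many colors as before. Now any two vertices of the same color are joined by an even walk whose trace is a single vertex. Each edge of the new color graph is the trace of a walk of length two. Concatenating walks of these two kinds gives any required trace.
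\qed

These two lemmas already have a consequence for arbitrary graphs. Recall that the simplices of the \emph{neighborhood complex} $\mathcal N(G)$ are the vertex sets with a common neighbor.

\begin{thm}\label{general}
Let $G$ be a connected graph with $\psi(G)=3<\chi(G)$. Then $\pi_1(\mathcal N(G))$ maps onto the free group of rank four.
\end{thm}

\proof
A refined local $3$-coloring $c$ is a simplicial map $\mathcal N(G)\to\Gamma_c$ that is surjective on fundamental groups. By Lemma~\ref{planar}, $\Gamma_c$ is not planar. Its cycle rank is therefore at least four, as $K_{3,3}$ and $K_5$ have cycle ranks four and six.
\qed

\section{Configuration spaces}\label{sec:conf}

For a simple graph $\Gamma$, let $D(\Gamma)\subset\Gamma\times\Gamma$ be the union of the products $A\times B$ of disjoint cells. Exchanging the coordinates is a free involution of $D(\Gamma)$. We denote the quotient square complex by $X(\Gamma)$, and the class of this double cover by $\omega\in H^1(X(\Gamma))$. We need the following known facts, see \cite{Ab,AG}.
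\begin{description}
\item[(F1)] $D(\Gamma)$ is an equivariant deformation retract of $\{(x,y)\in\Gamma\times\Gamma: x\ne y\}$. So subdividing $\Gamma$ does not change $(X(\Gamma),\omega)$ up to homotopy.
\item[(F2)] $D(K_{3,3})$ and $D(K_5)$ are closed orientable surfaces of genus four and six, and their vertex links are cycles of length four or six. Hence $X(K_{3,3})\cong N_5$ and $X(K_5)\cong N_7$, and in both cases $\omega=w_1$.
\end{description}
For complete $\Gamma$, the space $D(\Gamma)$ appears in the work of Simonyi, Tardos and Vre\'cica \cite{STV} on local colorings. The two surfaces in (F2) are the ones on which the examples of \cite{MST} are built.

Let $G$ be a non-bipartite quadrangulation of $S$, and let $T$ be the connected double cover of $S$ with class $\phi$. Its Euler genus is $2g-2$. The graph $G$ lifts to a bipartite quadrangulation of $T$, with sides $\{v^+:v\in V(G)\}$ and $\{v^-:v\in V(G)\}$. The following construction is adapted from the map to the hom space in \cite[Section~2]{MST}; see also \cite{AS}.

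\begin{lem}\label{map}
Let $c$ be a local $3$-coloring of $G$. There is an equivariant map $T\to D(\Gamma_c)$, and hence a map $f:S\to X(\Gamma_c)$ with $f^*\omega=\phi$. If $c$ is refined, then the first coordinate $T\to D(\Gamma_c)\to\Gamma_c$ is surjective on fundamental groups.
\end{lem}

\proof
In each face of $T$, join the midpoints of consecutive edges. This medial graph cuts $T$ into one disk around each vertex and one disk inside each face. Send the midpoint of $u^+v^-$ to $(c(u),c(v))$, and extend linearly to the medial edges.

The boundary of the disk around $v^+$ is mapped into $\{c(v)\}\times A_v$, and that of the disk around $v^-$ into $A_v\times\{c(v)\}$. The boundary of the disk inside a face $v_1^+v_2^-v_3^+v_4^-$ is mapped into the product of the cells $\{c(v_1),c(v_3)\}$ and $\{c(v_2),c(v_4)\}$. As $c$ is proper, all these products are cells of $D(\Gamma_c)$. So we can extend the map to the disks within these cells, and do so equivariantly.

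The first coordinate sends a walk $u^+v^-z^+$ to a path from $c(u)$ to $c(z)$ in the cell $A_v$. So it sends the lift of an even walk, starting on the $+$ side, to a path homotopic to the trace of the walk. The last assertion follows.
\qed

\begin{lem}\label{forms}
Let $S$ be a surface of Euler genus $g$.
\begin{description}
\item[(a)] If $\pi_1(S)$ maps onto a free group of rank $r$, then $2r\le g$.
\item[(b)] If $f:S\to N_k$ is non-zero on $H^2$, then $g\ge k$. If $g=k$, then $f^*w_1=w_1$.
\end{description}
\end{lem}

\proof
In (a) we get a map from $S$ to a bouquet of $r$ circles that is injective on $H^1$. The image is an $r$-dimensional subspace on which the non-degenerate form vanishes, so $2r\le g$. In (b) the map $f^*$ on $H^1$ preserves the form, so it is injective. If $g=k$, it is an isometry, and $w_1$ is determined by the form.
\qed

\noindent{\bf Proof of Theorem~\ref{five}(i):}
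The color graph is a subgraph of $K_5$, so Lemma~\ref{map} gives a map $f:S\to X(K_5)\cong N_7$ with $f^*w_1=\phi$. Since $\phi\cdot\phi=1$, this map is non-zero on $H^2$. Now apply Lemma~\ref{forms}(b).
\qed

\begin{lem}\label{wedge}
If $\Gamma$ is a connected non-planar simple graph of cycle rank four, then $X(\Gamma)$ is homotopy equivalent to a wedge of $N_5$ and finitely many circles, with $\omega$ restricting to $w_1$ on $N_5$.
\end{lem}

\proof
By Kuratowski's theorem, $\Gamma$ contains a subdivision of $K_{3,3}$. As the cycle ranks agree, $\Gamma$ is obtained from this subdivision by adding leaves one at a time. For the subdivision itself the statement follows from (F1) and (F2).

Suppose we add to $\Gamma'$ a leaf $\ell$ adjacent to $v$. This changes $X(\Gamma')$ in two steps. First the cylinder $v\ell\times(\Gamma'-v)$ is attached along its end $\{v\}\times(\Gamma'-v)$, and it collapses back onto that end. Then the cells $\{\ell\}\times B$ with $v\in B\subset\Gamma'$ are attached, and these have dimension at most one. The result is connected, so up to homotopy we have only added circles.
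\qed

\noindent{\bf Proof of Theorem~\ref{main}(i):}
Take a refined local $3$-coloring of $G$, and let $\Gamma$ be its color graph. By Lemma~\ref{planar}, $\Gamma$ is not planar, so its cycle rank $r$ is at least four. By Lemma~\ref{map}, $\pi_1(T)$ maps onto a free group of rank $r$. Lemma~\ref{forms}(a), applied to $T$, gives $r\le g-1$. Therefore $g=5$ and $r=4$.

Let $f:S\to X(\Gamma)$ be the map of Lemma~\ref{map}, and let $H=f_*\pi_1(S)$. By Lemma~\ref{wedge}, $H$ is a subgroup of the free product of $\pi_1(N_5)$ and a free group.

We claim that $H$ is not free. Otherwise its rank is at most two, by Lemma~\ref{forms}(a). The image of $\pi_1(T)$ in $\pi_1(D(\Gamma))\le\pi_1(X(\Gamma))$ has index at most two in $H$, so it is generated by three elements. But this image maps onto $\pi_1(\Gamma)$, a free group of rank four. This contradiction proves the claim.

By Kurosh's theorem, $H$ is a free product of a free group and conjugates of subgroups of $\pi_1(N_5)$. A subgroup of infinite index in $\pi_1(N_5)$ is free, while a subgroup of finite index $d$ is the fundamental group of a closed surface of Euler genus $2+3d$. By the claim, a factor of the second kind occurs. On the other hand, ${\rm Hom}(H,\2)$ embeds in the five-dimensional space $H^1(S)$. So this factor has $d=1$, and it is the only non-trivial factor.

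Thus $H$ is conjugate to $\pi_1(N_5)$. As $N_5$ is aspherical, we obtain a map $f':S\to N_5$ that is onto on fundamental groups and satisfies $f'^*w_1=\phi$. On $H^1$ it is injective, hence bijective. Since the form of $S$ is not zero, $f'$ is non-zero on $H^2$. Lemma~\ref{forms}(b) yields $\phi=w_1$. Finally $w_1\cdot w_1=1$ on $N_5$, so $G$ is odd of type $\Phi^3$.

The last sentence of the theorem follows because odd quadrangulations have $\chi\ge4$.
\qed

\section{Spanning trees and cut graphs}\label{sec:trees}

In this section and the next, embedded graphs are cellularly embedded. They may have loops, and faces of any length. Homotopies of walks take place in the surface and fix the ends. We write $d$ for distances. Note that any closed walk shorter than the edge-width is contractible.

The first lemma finds a spanning tree that contains, up to homotopy, most of every long walk. We use the clustering by randomly shifted distances of Miller, Peng and Xu \cite{MPX}. What we need from it is a tail bound for the number of clusters that meet a whole path.

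\begin{lem}\label{tree}
Let $H$ be an embedded graph with $n$ vertices. Let $m\ge2\log_2n+2$ be an integer, and let $\Delta$ be a positive multiple of four. If $H$ has edge-width at least $3m\Delta$, then it has a spanning tree $F$ such that every walk of length $\ell$ is homotopic to a walk with at most $16m+32\ell/\Delta$ steps outside $F$.
\end{lem}

\proof
Choose a random vector $s=(s_p)_{p\in V(H)}$ with independent coordinates, where $\Pr[s_p=i]=2^{-i-1}$ for $i=0,1,\dots$. Put
$$u_p(x)=\Delta s_p-d(p,x),\qquad u(x)=\max_p u_p(x).$$
Let $z(x)$ be the first vertex $p$, in a fixed order, with $u_p(x)=u(x)$. The fibers of $z$ are the \emph{clusters}.

Suppose $y$ follows $x$ on a shortest path from $x$ to $z(x)$. Passing from $x$ to $y$ increases $u_{z(x)}$ by one and every other $u_p$ by at most one, so $z(y)=z(x)$. Hence each cluster is spanned by a tree of shortest paths to its center. Also $u(x)\ge u_x(x)\ge0$, so $d(x,z(x))\le\Delta s_{z(x)}$. Except with probability at most $n2^{-m}$, all these trees therefore have depth less than $m\Delta$.

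Let $R=m\Delta/2$. For each ordered pair of vertices at distance at most $R$, fix in advance a shortest path between them. Let $P$ be one of these paths. Choose vertices $x_1,\dots,x_m$ of $P$, not necessarily distinct, so that every vertex of $P$ is within distance $\Delta/4$ of one of them. Define
$$I(s)=\{p:\ u_p(x_j)+\Delta>u(x_j)\hbox{ for some }j\}.$$
If $d(x,x_j)\le\Delta/4$, then $u_{z(x)}(x_j)\ge u(x)-\Delta/4\ge u(x_j)-\Delta/2$. So $P$ meets at most $|I(s)|$ clusters. We claim that
\begin{equation}\label{moment}
\mathbb E\binom{|I(s)|}{m}\le8^m.
\end{equation}

Consider a pair $(s,Q)$ with $Q\subseteq I(s)$ and $|Q|=m$. Let $s'$ be obtained from $s$ by adding one to the coordinates in $Q$. Then $\Pr[s]=2^m\Pr[s']$. Partition $Q$ into $Q_1,\dots,Q_m$ by putting $p$ in $Q_j$ for the first $j$ with $u_p(x_j)+\Delta>u(x_j)$. Let $u'_p$ be the functions defined by $s'$. Then $u'_p(x_j)>u(x_j)$ for $p\in Q_j$, while $u'_p(x_j)\le u(x_j)$ for $p\notin Q_1\cup\dots\cup Q_j$. So $Q_j$ consists of the $|Q_j|$ vertices outside $Q_1\cup\dots\cup Q_{j-1}$ with the largest values $u'_p(x_j)$.

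It follows that $s'$ and the numbers $|Q_1|,\dots,|Q_m|$ determine $(s,Q)$. Each $s'$ thus arises from at most $\binom{2m-1}{m}\le4^m$ pairs. Summing $\Pr[s]=2^m\Pr[s']$ over all pairs proves (\ref{moment}).

Since $\binom{16m}{m}\ge16^m$, we get $\Pr[|I(s)|\ge16m]\le2^{-m}$. As $(n^2+n)2^{-m}<1$, there is an outcome in which all the trees have depth less than $m\Delta$, and each fixed path meets fewer than $16m$ clusters. Extend the union of the trees to a spanning tree $F$.

Let $P$ be a fixed path. From its first vertex, walk within the tree of the current cluster to the last vertex of $P$ in that cluster, take the next edge of $P$, and repeat. The resulting walk has fewer than $16m$ steps outside $F$. It is homotopic to $P$, because each detour and the part of $P$ it replaces form a closed walk of length less than $2m\Delta+R<3m\Delta$.

Any walk of length at most $R$ is homotopic to the fixed path with the same ends, since $2R<3m\Delta$. A walk of length $\ell$ splits into at most $1+\ell/R$ such walks, and the lemma follows.
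\qed

The second lemma will allow us to replace $\log n$ by $\log g$. A \emph{cut graph} is a subgraph whose complement in the surface is an open disk; every cellularly embedded graph has one. Shortest cut graphs were studied by Erickson and Har-Peled \cite{EH}, and we use an exchange argument of the kind found there.

\begin{lem}\label{cut}
Let $G$ be embedded in a surface of Euler genus $g\ge2$ with edge-width at least $W$, where $W$ is a positive integer. By contracting pairwise disjoint paths of $G$ we can obtain a graph that has edge-width at least $W/2$ and a cut graph with at most $6gW$ edges.
\end{lem}

\proof
Let $\Lambda$ be a cut graph of $G$ with the fewest edges. It is connected, has cycle rank $g$, and has no leaves. So its vertices of degree at least three divide it into at most $3g-3$ \emph{branches}. For an inner vertex $p$ of a branch $e$, let $t(p)$ be the distance along $e$ from $p$ to the nearer end of $e$. We claim the following.
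\begin{quote}
If $P$ is a path in $G$ from $p$ to a vertex $q$ of $\Lambda$ with $|P|<t(p)$, then $q$ is an inner vertex of $e$, and the segment of the interior of $e$ between $p$ and $q$ has length at most $|P|$.
\end{quote}
Assume first that $P$ has positive length and has no edge and no inner vertex in $\Lambda$. Then $\Lambda\cup P$ has two faces, one on each side of $P$. As $p$ has degree three in $\Lambda\cup P$, one of the two edges of $e$ at $p$ has different faces on its two sides. Follow $e$ from $p$ in this direction until reaching $q$ or an end of $e$. Deleting this segment from $\Lambda\cup P$ leaves a cut graph. By minimality the segment has length at most $|P|<t(p)$, so it ends at $q$, which is an inner vertex of $e$.

The claim is clear if $P$ is an edge of $e$. The general case follows by induction, splitting $P$ at its second vertex $p'$ in $\Lambda$ and noting that $t(p')$ exceeds the length of the rest of $P$.

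In each branch $e$, contract the subpath $M_e$ formed by the vertices with $t\ge W$, if there are any. At most $2W$ edges of each branch remain, so the image of $\Lambda$ is a cut graph of the required size.

Consider a cycle of length less than $W/2$ in the contracted graph. If it avoids the contracted vertices, it is contractible. Otherwise it splits into paths or cycles of $G$ with ends in the sets $M_e$. By the claim, each piece has both ends in the same $M_e$, and can be closed up along $M_e$ to a closed walk of length less than $W$. These closed walks are contractible, and hence so is the cycle.
\qed

\section{Constructions}\label{sec:const}

In this section we prove Theorems~\ref{main}(ii), \ref{five}(ii) and \ref{even} together. Fix a surface $S$ of Euler genus $g\ge2$ and a non-zero class $\phi\in H^1(S)$. We assume that one of the following holds:
\begin{itemize}
\item $\Gamma=K_3$ and $\phi\cdot\phi=0$;
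\item $\Gamma=K_{3,3}$ and $(S,\phi)$ is $5$-admissible;
\item $\Gamma=K_5$ and $(S,\phi)$ is $7$-admissible.
\end{itemize}
Our aim is a local $3$-coloring whose colors are vertices of $\Gamma$. In the first case this is an ordinary $3$-coloring. There $X(K_3)$ is a triangle and $D(K_3)$ is a hexagon, so we shall be using maps to the circle, as is done for colorings of embedded graphs in \cite{DGMVZ}.

Let $X=X(\Gamma)$, and let $Y$ be its universal cover. Give the edges length one, give the squares the $\ell_\infty$ metric, and take the resulting path metric on $Y$. By (F2) and Gromov's link condition, $Y$ is a locally finite CAT(0) cube complex; for $K_3$ it is a line. Such a complex is \emph{hyperconvex} in the $\ell_\infty$ path metric, see \cite{Mie,Bow}. This means that any family of closed balls $B(y_i,r_i)$ with $d(y_i,y_j)\le r_i+r_j$ for all $i,j$ has a common point.

For a graph $H$ embedded in $S$, let $\tilde H$ be its lift to the universal cover of $S$. We call $h:V(\tilde H)\to Y$ a \emph{good map} for $H$ if
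\begin{itemize}
\item $h$ is equivariant for a homomorphism $\rho:\pi_1(S)\to\pi_1(X)$ with $\omega\circ\rho=\phi$, and
\item $d(h(x),h(y))\le1/3$ for all adjacent vertices $x,y$.
\end{itemize}
This definition does not require $\phi$ to be related to the lengths of cycles in $H$.

\begin{lem}\label{round}
Let $G$ be embedded in $S$ with all faces of even length and with parity class $\phi$. If $G$ has a good map, then it has a local $3$-coloring with colors in $V(\Gamma)$.
\end{lem}

\proof
The graph $\tilde G$ is bipartite, and $\gamma\in\pi_1(S)$ exchanges its sides exactly when $\phi(\gamma)=1$. Compose the good map with the covering $Y\to D(\Gamma)$. By equivariance, all lifts of a vertex $v$ on the first side go to the same point $(\xi_v,\eta_v)$, and those on the second side go to $(\eta_v,\xi_v)$. The coordinate maps $Y\to\Gamma$ do not increase distances. So $d(\xi_u,\eta_v)\le1/3$ whenever $u$ and $v$ are adjacent.

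Let $c(v)$ be a vertex of $\Gamma$ nearest to $\xi_v$. If $u\in N(v)$, then $d(c(u),\eta_v)\le1/2+1/3<1$, so $c(u)$ belongs to the smallest cell containing $\eta_v$. This cell has at most two vertices. By the definition of $D(\Gamma)$, it is disjoint from the smallest cell containing $\xi_v$, which contains $c(v)$. Hence $c$ is a local $3$-coloring.
\qed

Next we realize $\phi$ by a map to $X$ that is bounded on each edge, independently of the genus. Curve systems that cross each edge a bounded number of times are a familiar tool, see for example \cite{FHM}. Here we must also control their homology classes.

\begin{lem}\label{pinch}
There is an absolute positive integer $B$ with the following property. For any graph $H$ embedded in $S$ and any spanning tree $F$ of $H$, there is a map $f:S\to X$ with $f^*\omega=\phi$ that sends $F$ to a point and each edge of $H$ to a loop homotopic to one of length at most $B$.
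\end{lem}

\proof
Let $k=1$, $5$ or $7$ according as $\Gamma$ is $K_3$, $K_{3,3}$ or $K_5$. We first write $\phi=\alpha_1+\dots+\alpha_k$ with linearly independent, pairwise orthogonal classes $\alpha_i$. For $k>1$ they will be orthonormal.

Start with $\alpha_1=\phi$. Suppose that $k>1$ and that we have $j\le k-2$ orthonormal classes with sum $\phi$, where $j$ is odd. Their orthogonal complement is non-degenerate of dimension $g-j$. By admissibility, either this dimension is at least three, or it is two and $\phi=w_1$, in which case the form on the complement is alternating. A non-degenerate symmetric form over $\2$ is alternating or has an orthonormal basis. So in either case the complement contains $\beta,\beta'$ with $\beta\cdot\beta=\beta'\cdot\beta'=0$ and $\beta\cdot\beta'=1$. (From orthonormal $e_1,e_2,e_3$ take $e_1+e_2$ and $e_2+e_3$.) Replacing $\alpha_j$ by
$$\alpha_j+\beta,\qquad\alpha_j+\beta',\qquad\alpha_j+\beta+\beta'$$
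gives $j+2$ orthonormal classes with sum $\phi$. We repeat this until there are $k$ of them.

We now construct disjoint simple closed curves $L_1,\dots,L_k$ dual to $\alpha_1,\dots,\alpha_k$. Each curve after the first is joined to an earlier one by an arc. Let $\Theta_j$ be the union of the first $j$ curves and their arcs, with $\Theta_0=\emptyset$. It will avoid $F$, cross $H$ transversally, and cut each edge of $H$ into at most $3^j$ pieces.

Given $\Theta_j$, regard $H\cup\Theta_j$ as a cellularly embedded graph. The class $\alpha_{j+1}$ vanishes on $L_1,\dots,L_j$, so it is represented by a cocycle that vanishes on $F\cup\Theta_j$. On every other edge of $H\cup\Theta_j$, mark one point if the cocycle has value $1$, and two points if it has value $0$. Each facial walk passes an even number of marks. Join them in pairs by disjoint arcs inside the face. This gives a family of disjoint simple closed curves.

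If two different curves enter the same face, then two different curves can be joined by a band in that face, which reduces the number of curves without changing the marks. Repeat this as long as possible. Since $L_1,\dots,L_j$ are homologically independent, $F\cup\Theta_j$ does not separate $S$. So the faces are connected to one another across marked edges, and we end with a single curve $L_{j+1}$ that visits every face. It is dual to $\alpha_{j+1}$, and crosses each piece of an edge of $H$ at most twice. If $j>0$, join it to an earlier curve by an arc inside a face. This completes the induction step.

Let $S_0$ be a thin regular neighborhood of $\Theta_k$. It avoids $F$, and each edge of $H$ meets it in fewer than $3^k$ short segments, each crossing an edge of $\Theta_k$. If $k=1$, then $S_0$ is an annulus, as $\phi\cdot\phi=0$. Let $f$ wrap its transversal segments once around the triangle $X$, and be constant outside $S_0$. This map has the required properties.

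If $k>1$, then $S_0$ consists of $k$ M\"obius bands joined in the pattern of a tree, so it is $N_k$ with a disk removed. Collapsing $S\setminus{\rm int}\,S_0$ to a point gives a map $f:S\to S_0/\partial S_0\cong X$. In the quotient, $\omega=w_1$ is dual to $L_1+\dots+L_k$. Hence $f^*\omega=\alpha_1+\dots+\alpha_k=\phi$. There are only finitely many pairs $(S_0,\Theta_k)$ up to homeomorphism, and for each we fix an identification of the quotient with $X$. The short segments then give only finitely many homotopy classes of loops, which provides the bound $B$.
\qed

The last step of the next proof is an equivariant form of the extension argument of Aronszajn and Panitchpakdi \cite{AP}.

\begin{lem}\label{good}
Let $H$ be embedded in $S$ with $n$ vertices, and let $m\ge2\log_2n+2$ be an integer. If $H$ has edge-width at least $576Bm$, then it has a good map.
\end{lem}

\proof
Apply Lemma~\ref{tree} with $\Delta=192B$, and then Lemma~\ref{pinch} to the resulting tree. Let $\rho=f_*$, let $h_0:V(\tilde H)\to Y$ be given by a $\rho$-equivariant lift of $f$, and put $a=16Bm$. The two lemmas show that
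\begin{equation}\label{coarse}
d(h_0(x),h_0(y))\le a+d(x,y)/6\qquad\hbox{for all }x,y\in V(\tilde H).
\end{equation}
By the assumption on the edge-width, $d(x,\gamma x)\ge36a$ for every $\gamma\ne1$ in $\pi_1(S)$.

We define an equivariant map $h$ one orbit at a time. If $Z$ is the set on which $h$ is already defined, we maintain the inequalities
\begin{align}
d(h(z),h(z'))&\le d(z,z')/3&&(z,z'\in Z),\label{one}\\
d(h(z),h_0(y))&\le a+d(z,y)/3&&(z\in Z,\ y\in V(\tilde H)).\label{two}
\end{align}
Let $x\notin Z$. Consider the balls with center $h(z)$ and radius $d(x,z)/3$ for $z\in Z$, and those with center $h_0(y)$ and radius $a+d(x,y)/3$ for all $y$. By (\ref{coarse}), (\ref{one}) and (\ref{two}), the distance between any two centers is at most the sum of the radii. Let $h(x)$ be a common point of all these balls, and put $h(\gamma x)=\rho(\gamma)h(x)$.

By equivariance, it only remains to check (\ref{one}) for the pairs $x,\gamma x$ with $\gamma\ne1$. Since $d(h(x),h_0(x))\le a$, we have
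$$d(h(x),h(\gamma x))\le3a+d(x,\gamma x)/6\le d(x,\gamma x)/3 .$$
When all orbits have been treated, (\ref{one}) shows that $h$ is good.
\qed

\noindent{\bf Proof of Theorems~\ref{main}(ii), \ref{five}(ii) and \ref{even}:}
Let $G$ have even faces and edge-width at least $W=\lfloor C\log g\rfloor$. If its parity class $\phi$ is zero, then $G$ is bipartite. Otherwise choose $\Gamma$ as at the start of the section. By Lemma~\ref{round}, it suffices to find a good map for $G$.

Let $G_1$ be the graph given by Lemma~\ref{cut}, and let $\Lambda$ be its short cut graph. Contracting disjoint paths changes neither $S$ nor $\phi$, up to homeomorphism. A good map for $G_1$, composed with the contraction, is good for $G$. So it suffices to treat $G_1$.

Cutting along $\Lambda$ turns $G_1$ into a graph $\hat G$ in a disk, bounded by a cycle of length $b\le12gW$. For each pair of boundary vertices choose a shortest path in $\hat G$; it has length at most $b/2$. Let $H$ be the subgraph of $G_1$ formed by $\Lambda$ and these paths. It is cellularly embedded, has at most $b^3$ vertices, and has edge-width at least $W/2$. Put
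$$m=\lceil6\log_2(12gW)\rceil+2 .$$
If $C$ is large enough, then $W/2\ge576Bm$ for all $g\ge2$. So Lemma~\ref{good} gives a good map $h$ for $H$.

We keep only the values of $h$ on the lifts of vertices of $\Lambda$. Fix a lift of the disk to the universal cover, so that $h$ is defined on the boundary vertices of $\hat G$. As $H$ contains the chosen paths, any two of them satisfy $d(h(x),h(y))\le d_{\hat G}(x,y)/3$. By hyperconvexity we can extend $h$ to the inner vertices of $\hat G$, one at a time, preserving this inequality.

The inner vertices represent each remaining orbit exactly once, so $h$ now extends equivariantly to $V(\tilde G_1)$. Every edge of $\tilde G_1$ is a translate of an edge of the lifted disk. Hence $h$ is good for $G_1$.
\qed

\section{Quadrangulations of logarithmic edge-width}\label{sec:lower}

We use the observation, due to K\"orner, Pilotto and Simonyi \cite{KPS}, that $\psi$ is at least the fractional chromatic number. In our case the argument is short. Given a local $3$-coloring, order the colors at random. The vertices whose color precedes all colors in their neighborhood form an independent set, and it contains each vertex with probability at least $1/3$. So a locally $3$-colorable graph has an independent set containing a third of its vertices.

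\medskip
\noindent{\bf Proof of Theorem~\ref{lower}:}
Let $n=\lfloor\sqrt{g-1}\rfloor$. By Erd\H os's random construction \cite{Er}, there is a simple graph $H$ with at most $n$ vertices and girth $\ell\ge\delta\log g$ whose independent sets all have fewer than $|V(H)|/3$ vertices. Passing to a suitable component, we may assume that $H$ is connected. We have $\psi(H)\ge4$.

Thicken $H$ to an orientable surface with boundary. If $H$ has cycle rank $r$, there are at most $r+1$ boundary components. While there is more than one, join two of them by a band that preserves orientability and carries a new path of length $\ell$. We reach a single boundary component, with even cycle rank at most $2r\le n^2<g$.

Now attach further cycles of length $\ell$ or $\ell+1$ at a vertex, until the cycle rank is $g$. In the orientable case attach them in interlaced pairs, forming handles. In the non-orientable case attach them singly, forming crosscaps. We obtain a graph $H'\supseteq H$ of girth at least $\ell$, embedded in the required surface with a single face. Its facial walk has the even length $2|E(H')|$.

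Fill this face with a cylindrical grid consisting of $\ell$ layers of quadrilaterals. Close the grid with a vertex joined to every second vertex of its last cycle. The result is a quadrangulation containing $H$, so it has $\psi\ge4$.

Consider a cycle of length less than $\ell$. If it avoids $H'$, it lies in a disk. If it meets $H'$, it stays in the grid, and projects to a freely homotopic closed walk of $H'$ that is no longer than the cycle. That walk is contractible, as $H'$ has girth at least $\ell$. So the edge-width is at least $\ell$.

In the non-orientable case the crosscap cycles together are dual to $w_1$. The parity of the quadrangulation is therefore that of their total length, which we can choose freely.
\qed

\section{Concluding remarks}\label{sec:last}

For odd quadrangulations our results are sharp in the genus, in the type, in the number of colors, and in the order of the edge-width. We have made no attempt to optimize the constant $C$.

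For even quadrangulations there is one threshold that we have not determined. By Theorem~\ref{main}(i), an even quadrangulation with $\psi=3<\chi$ has Euler genus at least six. There is an example on $N_{10}$. Take a locally $3$-colorable odd quadrangulation $G$ of $N_5$ with a face bounded by a cycle, remove this face, and glue two copies along the boundary. The new quadrangulation contains $G$ and folds onto $G$, so it has the same values of $\psi$ and $\chi$. It is even, since the folding map has degree zero modulo two.

\begin{quest}
What is the least Euler genus of an even quadrangulation with $\psi=3<\chi$?
\end{quest}

The answer lies between six and ten, and by Theorem~\ref{even} any example has edge-width less than $C\log g$.

\end{document}
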